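\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\FA}{{\rm A}}
\newcommand{\FS}{{\rm B}}
\newcommand{\AM}{{\rm AM}}
\newcommand{\AD}{{\rm AD}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\Nhat}{\widehat{N}}
\newcommand{\Hr}{\mathsf{Hr}_p}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\maxdeg}{maxdeg}
\DeclareMathOperator{\Tr}{Tr}

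\title{Amenability constants of Fourier algebras:\\ a short proof and an exact formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi and Ghandehari [arXiv 2507.05243] bounded the amenability constant of the Fourier algebra of a discrete virtually abelian group in terms of the largest degree of an irreducible representation and the order of the commutator subgroup. We give a one-page proof of their theorem, which rests on Parseval's identity in $\bbC^n$ and the Krein--Milman theorem. It needs no Plancherel theory and no reduction to countable groups. The same idea then yields an exact formula for the amenability constant for every locally compact virtually abelian group. This recovers their examples and proves their conjecture that the lower bound of Runde [PAMS 2006] is always attained.

\bigskip\noindent
MSC2020: 43A30, 46H20 (primary); 43A35, 22D10 (secondary)
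\end{abstract}

\section{Introduction}

\subsection{Background context}
Let $G$ be a locally compact group, with Fourier algebra $\FA(G)$. This Banach algebra is amenable exactly when $G$ is \textbf{virtually abelian}, meaning that some abelian subgroup has finite index. Sufficiency is due to Lau, Loy and Willis \cite[Theorem 4.1]{LLW}, and necessity to Forrest and Runde \cite[Theorem 2.3]{FR}.

The quantitative form of the problem asks for the \textbf{amenability constant} $\AM(\FA(G))$, the best bound for an approximate diagonal. Unlike the corresponding constant for $L^1(G)$, which is $1$ or $\infty$, it takes many finite values.

\subsection{Earlier bounds for the amenability constant}
Write $\Ghat$ for the unitary dual of $G$, $d_\pi$ for the degree of a representation $\pi$, and $\maxdeg(G)=\sup_{\pi\in\Ghat}d_\pi$. For finite groups, Johnson \cite[Theorem 4.1]{Johnson} found that
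\begin{equation}\label{eq:johnson}
\AM(\FA(G))=\frac1{|G|}\sum_{\pi\in\Ghat}d_\pi^3 .
\end{equation}
For all locally compact groups, Runde \cite[Theorem 2.7 and Lemma 3.1]{Runde} proved that
\begin{equation}\label{eq:runde}
\AD(G)\leq\AM(\FA(G))\leq\maxdeg(G).
\end{equation}
Here $\AD(G)$ is the norm of $(s,t)\mapsto\delta_e(st)$ in the Fourier--Stieltjes algebra $\FS(G_d\times G_d)$, where $G_d$ is $G$ made discrete. It is infinite unless $G$ is virtually abelian \cite[Proposition 3.2]{Runde}. Choi \cite[Theorem 1.5]{Choi} expressed $\AD(G)$ as a Plancherel integral for countable virtually abelian~$G$.

Our subject is the following improvement of Runde's upper bound. It is the central result of a paper of Choi and Ghandehari, from which their exact calculations for discrete groups are deduced.

\begin{thm}[{\cite[Theorem 4.1]{CG}}]\label{t:main}
For every discrete virtually abelian group $G$,
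\begin{equation}\label{eq:main}
\AM(\FA(G))\leq 1+(\maxdeg(G)-1)\left(1-\frac1{|[G,G]|}\right),
\end{equation}
where $1/\infty$ is read as $0$.
\end{thm}

The proof in \cite{CG}, the only earlier one known to us, starts from Losert's isomorphism between $\FA(G)\ptp\FA(G)$ and $\FA(G\times G)$. It reduces to countable groups, with the help of the Amitsur--Levitzki theorem. It then writes both norms as integrals over $\Ghat\times\Ghat$, compares the integrands by Losert's estimate for tensor products of trace classes \cite{Losert}, and computes the Plancherel measure of the set of one-dimensional representations.

\subsection{New results}
Our first purpose is to prove Theorem \ref{t:main} without any of these steps. The indicator function of the diagonal is $\varphi(t^{-1}s)$ for the positive definite function $\varphi=\delta_e$. If $\varphi$ comes instead from an irreducible representation $\pi$, then $\varphi(t^{-1}s)$ is visibly a sum of $d_\pi$ elementary tensors. The estimate we want is convex in $\varphi$, so this case suffices.

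The argument also shows how to get the best constant. Let $G$ be virtually abelian. Let $F$ be the subgroup of elements with finite conjugacy class, and let $Z$ be the centre of~$F$; both have finite index in $G$. Put
\begin{equation}\label{eq:c}
c=\frac1{|F:Z|^2}\sum_{xZ,\,yZ\in F/Z}\delta_{xyx^{-1}y^{-1}} .
\end{equation}
We shall see that $c$ has a positive inverse square root $c^{-1/2}$ in the convolution algebra~$\bbC F$.

\begin{thm}[Exact formula]\label{t:exact}
For every locally compact virtually abelian group $G$,
\[
\AM(\FA(G))=\AD(G)=|G:F|\;c^{-1/2}(e).
\]
Moreover, \eqref{eq:main} holds for all such groups.
\end{thm}

Thus $\AM(\FA(G))=\AD(G)$ for every locally compact group, which is \cite[Conjecture 1.2]{CG}. The last assertion answers \cite[Question 6.3]{CG}.

\begin{cor}\label{c:examples}
Let $G$ be a locally compact group.
\begin{enumerate}
\item[\rm(a)] If $\{d_\pi:\pi\in\Ghat\}=\{1,d\}$ for an integer $d$, then equality holds in \eqref{eq:main}.
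\item[\rm(b)] If the centre of $G$ has index $p^2$ for a prime $p$, then $\AM(\FA(G))=p-1+p^{-1}$.
\end{enumerate}
\end{cor}

For countable groups, (a) is \cite[Theorem 1.8]{CG}. Part (b) covers both Heisenberg examples of \cite[Theorem 1.7]{CG}, and for $p=2$ it removes the discreteness assumption from \cite[Theorem 1.9]{CG}.

Section \ref{s:prelim} lists the standard facts we use, and Section \ref{s:short} contains the whole proof of Theorem~\ref{t:main}. The further results, Theorem \ref{t:exact} and Corollary \ref{c:examples}, are proved in Sections \ref{s:exact} and \ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Representations are unitary and strongly continuous. We write $\bbC G$ for the $*$-algebra of finitely supported functions on $G$ under convolution. For $h\in\bbC G$ we put $\pi(h)=\sum_x h(x)\pi(x)$ if $\pi$ is a representation, and $\varphi(h)=\sum_x h(x)\varphi(x)$ if $\varphi$ is a function. For a finite non-empty $E\subseteq G$, let $\mu_E=|E|^{-1}\sum_{x\in E}\delta_x$.

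Let $A$ be a Banach algebra, and let $\Delta:A\ptp A\to A$ be the product map on the Banach-space projective tensor square. An \textbf{approximate diagonal} is a net $(m_\alpha)$ in $A\ptp A$ with $a\cdot m_\alpha-m_\alpha\cdot a\to0$ and $a\Delta(m_\alpha)\to a$ for all $a\in A$. The infimum of $\sup_\alpha\norm{m_\alpha}$ over such nets is $\AM(A)$. Tensors always carry the projective norm. We identify elements of the \emph{algebraic} tensor product $\FA(G)\otimes\FA(G)$ with functions on $G\times G$.

\subsection{Standard facts}
Call a function on $G$ \textbf{pure} if it equals $\ip{\pi(\cdot)\xi}{\xi}$ for some $\pi\in\Ghat$ and unit vector $\xi$.

\begin{enumerate}
\item[(F1)] The coefficient functions $b=\ip{\pi(\cdot)\xi}{\eta}$ of all representations of $G$ form a Banach algebra $\FS(G)$ under pointwise operations, $\norm b$ being the minimum of $\norm\xi\norm\eta$ over all such expressions. Complex conjugation and translations are isometries. The ideal $\FA(G)$ is the closure of the compactly supported elements of $\FS(G)$. See \cite[Chapter 2]{KL}.

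\item[(F2)] For discrete $G$, the set $P(G)$ of positive definite functions with $\varphi(e)=1$ is convex and compact in the pointwise topology. Its extreme points are the pure functions \cite[Section 3.3]{Folland}. It contains $\delta_e$.

\item[(F3)] $G$ is virtually abelian if and only if $\maxdeg(G)<\infty$ \cite[Theorem 1]{Moore}.

\item[(F4)] If $G$ is amenable, for instance virtually abelian, then $\FA(G)$ has an approximate identity $(f_\alpha)$ of compactly supported functions of norm at most $1$ (Leptin's theorem; see \cite[Chapter 2]{KL}). For discrete $G$ one takes $f_\alpha(s)=|sE_\alpha\cap E_\alpha|/|E_\alpha|$ with $(E_\alpha)$ a F\o lner net. Clearly $(f_\alpha^2)$ is also an approximate identity.
\end{enumerate}

\section{A short proof of the upper bound}\label{s:short}

For functions $f$ and $\varphi$ on $G$, define
\[
M_f(\varphi)(s,t)=f(s)f(t)\,\varphi(t^{-1}s)\qquad(s,t\in G).
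\]

\begin{lem}\label{l:parseval}
Let $\pi$ be a finite-dimensional representation of a locally compact group $G$, and let $\varphi=\ip{\pi(\cdot)\xi}{\xi}$ with $\norm\xi=1$. If $\norm f_{\FA(G)}\leq1$, then $M_f(\varphi)\in\FA(G)\otimes\FA(G)$ and $\norm{M_f(\varphi)}\leq d_\pi$.
\end{lem}

\begin{proof}
Take an orthonormal basis $(e_i)$ and put $b_i=\ip{\pi(\cdot)\xi}{e_i}$. Then
\[
\varphi(t^{-1}s)=\ip{\pi(s)\xi}{\pi(t)\xi}=\sum_{i=1}^{d_\pi}b_i(s)\overline{b_i(t)} .
\]
Hence $M_f(\varphi)=\sum_i fb_i\otimes f\overline{b_i}$, and each term has norm at most $1$ by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $d=\maxdeg(G)$ and $K=[G,G]$. For $\varphi\in P(G)$ let $\ell(\varphi)=\varphi(\mu_K)$ if $K$ is finite, and $\ell(\varphi)=0$ otherwise. Let $f$ be finitely supported, with $\norm f_{\FA(G)}\leq1$. We claim that
\begin{equation}\label{eq:convex}
\norm{M_f(\varphi)}\leq d-(d-1)\,\ell(\varphi)\qquad\text{for all }\varphi\in P(G).
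\end{equation}

The left side is convex in $\varphi$, and the right side is real and affine. Both are continuous in the pointwise topology, since they involve only finitely many values of $\varphi$. By (F2) and the Krein--Milman theorem, we may therefore assume that $\varphi=\ip{\pi(\cdot)\xi}{\xi}$ is pure. By Lemma \ref{l:parseval}, it is enough to see that the right side is at least~$d_\pi$.

If $d_\pi=1$, this holds because $\ell(\varphi)\leq1$. If $d_\pi>1$, it holds because $\ell(\varphi)=0$. Indeed, for finite $K$ the operator $\pi(\mu_K)$ is the projection onto the $K$-fixed vectors. These form a $G$-invariant subspace, as $K$ is normal. If it were non-zero, $\pi$ would factor through the abelian group $G/K$ and have degree $1$. This proves \eqref{eq:convex}.

Now take $\varphi=\delta_e$, and $f=f_\alpha$ as in (F4). The tensors
\[
m_\alpha=M_{f_\alpha}(\delta_e)=\sum_{s\in G}f_\alpha(s)^2\,\delta_s\otimes\delta_s
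\]
satisfy $a\cdot m_\alpha=m_\alpha\cdot a$ for all $a\in\FA(G)$, and $\Delta(m_\alpha)=f_\alpha^2$. So they form an approximate diagonal. By \eqref{eq:convex} it is bounded by $d-(d-1)/|K|$, which is the right side of \eqref{eq:main}.
\end{proof}

\begin{rem}[Sources of the ideas]
Placing an approximate identity on the diagonal is a standard construction, used in \cite[Lemma 4.3]{CG}. The idea of saving on one-dimensional representations, and of detecting them with $\mu_K$, is also taken from \cite{CG}. For compact groups, the link between kernels such as $\varphi(t^{-1}s)$ and the weight $d_\pi$ goes back to Johnson's algebra $\FA_\gamma(G)$ \cite{Johnson}; see also \cite{FSS}. What we add is to cut the kernel down by $f\otimes f$ and use convexity in $\varphi$.
\end{rem}

\begin{rem}
The proof works equally with $g(s)f(t)$ in place of $f(s)f(t)$. Letting $f$ run through $(f_\alpha)$ shows that $g\mapsto\sum_s g(s)\delta_s\otimes\delta_s$ extends to a map $\FA(G)\to\FA(G)\ptp\FA(G)$ whose norm obeys the same bound. This recovers \cite[Proposition 4.4]{CG}.
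\end{rem}

\begin{rem}[The conjecture for countable groups]\label{r:countable}
Let $G$ be countable and virtually abelian, with Plancherel measure $\nu$, so that $\delta_e=\int\Tr\pi(\cdot)\,d\nu(\pi)$. Since $\Tr\pi$ is a sum of $d_\pi$ pure functions, Lemma \ref{l:parseval} gives $\norm{m_\alpha}\leq\int d_\pi^2\,d\nu(\pi)$. By \cite[Theorem 1.5]{Choi} this integral equals $\AD(G)$, so $\AM(\FA(G))=\AD(G)$. The general argument below uses neither $\nu$ nor Choi's formula.
\end{rem}

\section{The exact value of the amenability constant}\label{s:exact}

Throughout this section $G$ is locally compact and virtually abelian.

\subsection{An upper bound for locally compact groups}
We first isolate the property of the right side of \eqref{eq:convex} that made the proof work.

\begin{dfn}
A self-adjoint $h\in\bbC G$ is a \textbf{degree majorant} if $\pi(h)\geq d_\pi I$ for all $\pi\in\Ghat$.
\end{dfn}

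\begin{prop}\label{p:upper}
If $h$ is a degree majorant, then $\AM(\FA(G))\leq h(e)$.
\end{prop}

For discrete $G$, just repeat the proof of Theorem \ref{t:main} with $\varphi(h)$ on the right of \eqref{eq:convex}. In general $\delta_e$ is not continuous, and we approximate it by averaging characters of an abelian subgroup. Working over the cosets of such a subgroup is in the spirit of \cite[Theorem 4.1]{LLW}.

\begin{proof}
Take a closed, hence open, abelian subgroup $N$ of finite index, and a set $R$ of left coset representatives. For $\chi\in\Nhat$ let $\chi^\circ$ be its extension by zero to $G$, and put $\chi_r(s)=\chi^\circ(r^{-1}s)$ for $r\in R$. We have $\chi^\circ=\ip{\rho(\cdot)\xi}{\xi}$ for a unit vector $\xi$ in the finite-dimensional representation $\rho$ induced from $\chi$. So $\norm{\chi_r}_{\FS(G)}\leq 1$, and $\chi^\circ$ is a finite convex combination of pure functions. Let $\norm f_{\FA(G)}\leq1$. Direct evaluation and Lemma \ref{l:parseval} give, respectively,
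\begin{equation}\label{eq:induced}
M_f(\chi^\circ)=\sum_{r\in R}f\chi_r\otimes f\overline{\chi_r},
\qquad
\norm{M_f(\chi^\circ)}\leq\chi^\circ(h).
\end{equation}

As $N$ is open, restriction maps $\FA(G)$ to $\FA(N)\cong L^1(\Nhat)$, and extension by zero embeds $\FA(N)$ isometrically in $\FA(G)$ \cite[Proposition 2.4.1]{KL}. Hence each $a\in\FA(G)$ has a pointwise expansion
\begin{equation}\label{eq:expand}
a=\sum_{r\in R}\int_{\Nhat}a_r(\gamma)\,\gamma_r\,d\gamma,\qquad a_r\in L^1(\Nhat).
\end{equation}
Multiplication by $\chi_r$ translates $a_r$ and kills the other summands, so $\chi\mapsto a\chi_r$ is norm continuous. This justifies the Bochner integrals below.

Since $\Nhat$ is amenable, Reiter's condition supplies probability densities $w_\beta\in L^1(\Nhat)$ such that $\varepsilon_\beta(\gamma):=\norm{w_\beta-w_\beta(\gamma\,\cdot)}_1\to0$ uniformly on compact sets. Put
\[
m=m_{f,\beta}=\int_{\Nhat}M_f(\chi^\circ)\,w_\beta(\chi)\,d\chi\ \in\ \FA(G)\ptp\FA(G).
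\]
Then $\Delta(m)=f^2$. By \eqref{eq:induced}, after substituting $\gamma\chi$ for $\chi$ in the integral for $m\cdot\gamma_r$,
\[
\gamma_r\cdot m-m\cdot\gamma_r=\int_{\Nhat}\bigl(f(\gamma\chi)_r\otimes f\overline{\chi_r}\bigr)\,\bigl(w_\beta(\chi)-w_\beta(\gamma\chi)\bigr)\,d\chi .
\]
This has norm at most $\varepsilon_\beta(\gamma)\leq 2$. So \eqref{eq:expand} gives, uniformly in $f$,
\[
\norm{a\cdot m-m\cdot a}\leq\sum_{r\in R}\int_{\Nhat}|a_r(\gamma)|\,\varepsilon_\beta(\gamma)\,d\gamma\longrightarrow0 .
\]
With $(f_\alpha)$ as in (F4), the net $(m_{f_\alpha,\beta})$ is therefore an approximate diagonal.

It remains to bound it. If $x\in N\setminus\{e\}$, choose $\gamma$ with $\gamma(x)\neq1$. The same substitution shows that $|1-\gamma(x)|\,\bigl|\int\chi(x)w_\beta(\chi)\,d\chi\bigr|\leq\varepsilon_\beta(\gamma)\to0$. Consequently
\begin{equation}\label{eq:limit}
\int_{\Nhat}\chi^\circ(b)\,w_\beta(\chi)\,d\chi\longrightarrow b(e)\qquad(b\in\bbC G).
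\end{equation}
By \eqref{eq:induced}, $\limsup_\beta\sup_\alpha\norm{m_{f_\alpha,\beta}}\leq h(e)$, and we finish by passing to tails of the net.
\end{proof}

\subsection{A majorant built from commutators}
In this subsection and the next, all groups are given the discrete topology.

Recall $F$ and $Z$ from the introduction; both are normal in $G$. An abelian subgroup $N$ of finite index lies in $F$, so $F$ is generated by $N$ and finitely many further elements. Their centralizers have finite index, and their common intersection with $N$ lies in $Z$. Hence $|G:Z|<\infty$. It follows that
\begin{equation}\label{eq:infinite}
\{z^{-1}gzg^{-1}:z\in Z\}\text{ is infinite for every }g\in G\setminus F,
\end{equation}
since otherwise the centralizer of $g$ would have finite index. Put $n=|G:F|$, and fix a transversal $X$ for $Z$ in $F$.

Let $\sigma,\sigma'\in\widehat F$ act on $Z$ by the same character. They are finite-dimensional by (F3). For any matrix $T$ of the appropriate size, $\sum_{x\in X}\sigma(x)T\sigma'(x^{-1})$ does not depend on the choice of $X$, so it intertwines $\sigma'$ with $\sigma$. Exactly as for finite groups, Schur's lemma gives the orthogonality relations
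\begin{equation}\label{eq:schur}
\frac1{|X|}\sum_{x\in X}\sigma(x)\otimes\sigma'(x^{-1})=
\begin{cases}
d_\sigma^{-1}\Sigma&\text{if }\sigma'=\sigma,\\
0&\text{if }\sigma'\not\cong\sigma,
\end{cases}
\end{equation}
where $\Sigma$ is the unitary flip $\xi\otimes\eta\mapsto\eta\otimes\xi$. Averaging first over $x$ and then over $y$ in \eqref{eq:c}, we get Frobenius's classical formula
\[
\sigma(c)=\frac1{|X|}\sum_{y\in X}\frac{\Tr\sigma(y)}{d_\sigma}\,\sigma(y^{-1})=d_\sigma^{-2}I .
\]
Thus $c$ is positive and invertible in ${\rm C}^*(F)$, with finite spectrum. The element $k:=c^{-1/2}$ is then a real polynomial in $c$, so it lies in $\bbC F$, and
\begin{equation}\label{eq:k}
\sigma(k)=d_\sigma I\qquad(\sigma\in\widehat F).
\end{equation}

\begin{lem}\label{l:majorant}
The element $nk$ is a degree majorant for $G$.
\end{lem}

\begin{proof}
Let $\pi\in\Ghat$, and write $\pi|_F$ as a direct sum of irreducibles $\sigma$. The translates of the space of any one $\sigma$, by representatives of the $n$ left cosets of $F$, span a $G$-invariant subspace. So $d_\pi\leq nd_\sigma$, and \eqref{eq:k} applies.
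\end{proof}

\subsection{The matching lower bound}
The flip operator already appears in the norm calculations of \cite{FSS} and \cite{Choi}. We use it to build a contraction against which $\delta_e(st)$ can be tested.

\begin{prop}\label{p:lower}
$\AD(G)\geq n\,k(e)$.
\end{prop}

\begin{proof}
We may assume that $\AD(G)<\infty$. By (F1) there are commuting representations $U,V$ of $G$ on a Hilbert space $H$, and vectors with $\norm\xi\norm\eta\leq\AD(G)$, such that
\[
\ip{U(s)V(t)\xi}{\eta}=\delta_e(st)\qquad(s,t\in G).
\]
Compress to the $G\times G$-invariant subspace generated by $\xi$, and then to the one generated by the image of $\eta$. This lets us assume that both vectors are cyclic. Each function $x\mapsto\ip{U(x)U(s)V(t)\xi}{U(s')V(t')\eta}$ is supported at one point. By cyclicity, every coefficient function of $U$ vanishes at infinity. Therefore
\begin{equation}\label{eq:mixing}
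\text{no non-zero vector is fixed by $U(x)$ for infinitely many $x$.}
\end{equation}

Let $P$ be the projection onto $\{\zeta\in H:U(z)\zeta=V(z)\zeta\text{ for all }z\in Z\}$. It commutes with $U(F)$ and $V(F)$. With $Y$ a transversal for $F$ in $G$, define
\[
W=\frac1{|X|}\sum_{x\in X}U(x)U(k)\,P\,V(x^{-1}),
\qquad
T=\sum_{g\in Y}U(g)\,W\,V(g^{-1}).
\]

\emph{Step 1: $\norm W\leq1$.}
We have $W=PWP$, and $F\times F$ acts on $PH$ through its quotient by $\{(z,z^{-1}):z\in Z\}$. So it is enough to bound the corresponding group algebra element in each irreducible representation of this quotient. These have the form $\sigma\otimes\sigma'$, where $\sigma,\sigma'\in\widehat F$ act on $Z$ by the same character. By \eqref{eq:schur} and \eqref{eq:k}, the element acts there as a unitary or as $0$.

\emph{Step 2: $\norm T\leq1$.}
Fix $g\in G\setminus F$. As $Z$ is normal, the projections $P$, $U(g)PU(g)^*$ and $V(g)PV(g)^*$ all lie in the commutative von Neumann algebra generated by $U(Z)$ and $V(Z)$. Let $\zeta\in PH$. For all $z\in Z$ we have
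\begin{align*}
U(gzg^{-1})\zeta&=V(z)\zeta=U(z)\zeta&&\text{if }\zeta\in U(g)PH,\\
U(gzg^{-1})\zeta&=V(gzg^{-1})\zeta=U(z)\zeta&&\text{if }\zeta\in V(g)PH.
\end{align*}
In either case $\zeta=0$, by \eqref{eq:infinite} and \eqref{eq:mixing}. Since the projections commute, $PH$ is orthogonal to $U(g)PH$ and to $V(g)PH$. Hence the spaces $U(g)PH$ for $g\in Y$ are mutually orthogonal, and so are the spaces $V(g)PH$. Thus $T$ is an orthogonal direct sum of contractions $V(g)PH\to U(g)PH$, extended by zero.

\emph{Step 3: $\ip{T\xi}{\eta}=n\,k(e)$.}
For $s,y\in G$ and $z\in Z$,
\[
\ip{U(sy)\,U(z)V(z^{-1})\,V(s^{-1})\xi}{\eta}=\delta_e(sys^{-1})=\delta_e(y).
\]
For any $\zeta\in H$, the vector $P\zeta$ is the point of least norm in the closed convex hull of $\{U(z)V(z^{-1})\zeta:z\in Z\}$. So $\ip{U(sy)PV(s^{-1})\xi}{\eta}=\delta_e(y)$ as well. Take $s=gx$, multiply by $k(y)/|X|$, and sum over $y\in F$, $x\in X$ and $g\in Y$. This gives the stated identity.

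Steps 2 and 3 yield $n\,k(e)\leq\norm\xi\norm\eta\leq\AD(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
An irreducible representation of $G$ is irreducible for $G_d$, so Lemma \ref{l:majorant} also holds for the original topology. By Proposition \ref{p:lower}, Runde's lower bound in \eqref{eq:runde}, and Proposition \ref{p:upper},
\[
n\,k(e)\leq\AD(G)\leq\AM(\FA(G))\leq n\,k(e).
\]
For the last assertion, put $d=\maxdeg(G)$ and $K=[G,G]$. Apply Proposition \ref{p:upper} to $h=d\delta_e$ if $K$ is infinite, and to $h=d\delta_e-(d-1)\mu_K$ if $K$ is finite. The latter is a degree majorant by the calculation of $\pi(\mu_K)$ in Section~\ref{s:short}.
\end{proof}

\section{The examples revisited}\label{s:examples}

\begin{proof}[Proof of Corollary \ref{c:examples}]
(a) The group is virtually abelian by (F3). Let $E$ be a finite non-empty subset of $[G,G]$, and put
\[
b=nk+(d-1)\,\mu_E^**\mu_E-d\,\delta_e .
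\]
If $d_\pi=1$ then $\pi(\mu_E)=1$, and if $d_\pi=d$ then $\pi(\mu_E)^*\pi(\mu_E)\geq0$. In both cases Lemma~\ref{l:majorant} gives $\pi(b)\geq0$. Hence $\varphi(b)\geq0$ for all pure $\varphi$, and so $b(e)\geq0$ by \eqref{eq:limit}. By Theorem~\ref{t:exact}, this says that $\AM(\FA(G))\geq d-(d-1)/|E|$. The supremum over $E$ is the upper bound in \eqref{eq:main}.

(b) Here $F=G$. The group $G/Z$ cannot be cyclic, so it is $(\bbZ/p\bbZ)^2$; let $u,v\in G$ lift a basis. Commutators are central, so $w=[u,v]$ generates a subgroup $K$ of order $p$, and $[u^iv^j,u^{i'}v^{j'}]=w^{ij'-ji'}$. For fixed $(i,j)\neq(0,0)$ this is uniformly distributed over $K$ as $(i',j')$ varies. Therefore
\[
c=p^{-2}\delta_e+(1-p^{-2})\mu_K=\mu_K+p^{-2}(\delta_e-\mu_K).
\]
As $\mu_K$ is a projection, $c^{-1/2}=\mu_K+p(\delta_e-\mu_K)$. Its value at $e$ is $p-1+p^{-1}$.
\end{proof}

Let $S$ be $\bbZ$ or the ring $\bbZ_p$ of $p$-adic integers. The group $\Hr(S)$ of \cite[Theorem 1.7]{CG}, discrete in the first case and compact in the second, is $S\times S\times S/pS$ with product
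\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+[xy']).
\]
Its centre is $pS\times pS\times S/pS$, which has index $p^2$. So in both cases
\[
\AM(\FA(\Hr(S)))=\AD(\Hr(S))=p-1+p^{-1}.
\]

That theorem also states that $\Hr(S)$ is not a product $B\times C$ with $B$ finite and $\AD(C)=\maxdeg(C)$. For completeness we give the reason, following \cite{CG}. The commutator subgroup $K=0\times0\times S/pS$ has torsion-free quotient, so $B\subseteq K$. Then $B$ is abelian, so $K\subseteq C$, and $B$ is trivial. But $\AD(\Hr(S))$ is not an integer.

\section{Concluding remarks and questions}

The quantity $\AD(G)$ ignores the topology of $G$, and it is multiplicative over direct products \cite[Proposition 2.9]{Choi}. So for all locally compact groups,
\[
\AM(\FA(G))=\AM(\FA(G_d)),\qquad
\AM(\FA(G_1\times G_2))=\AM(\FA(G_1))\,\AM(\FA(G_2)).
\]
This answers Questions 1.1, 6.1 and 6.2 of \cite{CG}.

For finite $G$ we have $F=G$, and by \eqref{eq:k} and Fourier inversion Theorem \ref{t:exact} reduces to Johnson's formula \eqref{eq:johnson}. In general, the theorem turns the following into a question of pure group theory. The two smallest values are $1$ and $3/2$, by \cite[Theorems 1.6 and 1.7]{Choi}.

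\begin{qn}
Which real numbers occur as $\AM(\FA(G))$?
\end{qn}

\end{document}
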